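# A sharp criterion for invariant tori in generic chaotic attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations by Parker and Schneider suggest that unstable 2-tori are generic in dissipative hyperchaos. We determine when this holds for *thin* tori, those of small cross-section, such as the tori just born in a Neimark–Sacker bifurcation. For a transitive attractor of a $C^1$-generic flow, let $c$ be the largest jump in unstable dimension between two periodic orbits that no dominated splitting interrupts. We prove that the attractor contains arbitrarily thin $M$-tori, $M\ge2$, if and only if $M\le c$. In that case normally hyperbolic unstable $M$-tori are dense in it. The smallest state space in which this happens has dimension $M+3$. We also show that thin $M$-tori can reproduce an invariant measure giving no mass to equilibria exactly when its Lyapunov exponents satisfy two explicit inequalities.

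> **Unstable invariant tori have been found numerically inside chaotic attractors and used to estimate their statistics. We show that the presence of thin tori is decided by one integer, which can be read from the periodic orbits. Positive Lyapunov exponents alone are not enough. When the integer is three or more, tori of higher dimension and infinitely many other shapes are dense in the attractor too.**

## I. Introduction

Much of the theory of dissipative chaos rests on the periodic orbits inside an attractor. Parker and Schneider [1] proposed to add unstable 2-tori. They converged four of them in a five-dimensional hyperchaotic system and argued that such tori are generic. They further argued that equilibria, periodic orbits and 2-tori exhaust the relevant invariant solutions. Tori have since been used to estimate averages [2], and methods for computing them have advanced [3]. These studies do not say which attractors contain tori, or which statistics the tori can represent.

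Rigorous work has supplied sufficient conditions. Invariant circles of maps, and hence tori of flows, arise near suitable homoclinic tangencies [4,5]. Tomizawa [6] recently obtained infinitely many attracting circles near certain heteroclinic cycles. Closest to our work is the $C^1$ theory of universal dynamics of Bonatti and Díaz [7] and Bochi and Bonatti [8]. It produces normally hyperbolic periodic discs carrying essentially arbitrary dynamics, including invariant tori, when domination fails and suitable determinant conditions hold.

Here we give a condition that is both necessary and sufficient. It applies in every dimension and allows equilibria in the attractor, as in Lorenz-like systems. We also characterize the statistics carried by thin tori. To our knowledge both characterizations are new.

Our strategy has two parts. To construct tori we adapt the method of [7,8] to flows, making several Floquet multipliers of one long orbit neutral. To exclude tori we show that a thin torus must lie along a single bundle of the finest dominated splitting, and that this bundle cannot contract $M$-volumes in either direction of time. This second part contains the main new argument. It combines a cone estimate with the idea behind the Bendixson criteria of Smith and of Li and Muldowney [9], and with the covering method of Douady and Oesterlé [10]. It requires no smoothness of the torus.

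## II. The class of systems

Let $X$ be a $C^1$ vector field with flow $\varphi_t$ on a closed Riemannian $n$-manifold. Equations on $\mathbb R^n$ with a bounded trapping region are included by cutting them off on the sphere. An *attractor* is a set
$$\Lambda=\bigcap_{t\ge0}\varphi_t(U),\qquad U\text{ open},\quad \varphi_t(\overline U)\subset U\ \ (t>0),$$
which is the $\omega$-limit set of one of its points and is not a single orbit. Every compact invariant subset of $U$ lies in $\Lambda$, as does every periodic orbit that meets $U$. We write $\Lambda^*$ for $\Lambda$ without its equilibria. A *measure* is an invariant probability measure, and $\mu_\gamma$ is the measure on a periodic orbit $\gamma$. Measures converge weakly, and compact sets in the Hausdorff metric.

Let $\psi_t(x)$ be $D\varphi_t(x)$, restricted and projected to the hyperplanes normal to $X$, and multiplied by $|X(x)|/|X(\varphi_tx)|$. Then $\|\psi_t\|\le e^{C|t|}$, where $C$ will denote various constants depending only on the system. Multipliers and exponents always refer to $\psi$, so the trivial ones are omitted. We write $u(\gamma)$ for the number of multipliers outside the unit circle, and $m(A)=\|A^{-1}\|^{-1}$.

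An invariant splitting $G\oplus G'$ over $\Lambda^*$, of constant dimensions, is *dominated of index* $\dim G'$ if for some integer $\ell\geq1$
$$\|\psi_\ell|G\|\le\tfrac12\,m(\psi_\ell|G')$$
at every point. To specify $\ell$ we say *$\ell$-dominated*. There is a unique finest dominated splitting $E_1\oplus\dots\oplus E_r$, possibly with $r=1$. It is continuous and its angles are bounded below [11]. We call the $E_s$ *blocks*, and define
$$c(\Lambda)=\max\{u(\gamma)-u(\gamma')\},$$
where $\gamma,\gamma'\subset\Lambda$ range over periodic orbits such that no dominated splitting has index strictly between $u(\gamma')$ and $u(\gamma)$.

Fix $M\ge2$. Let $E$ be a block with $\dim E\ge M$, and $\nu$ a measure on $\Lambda^*$. Let $S^+(\nu)$ and $S^-(\nu)$ be the sums of the $M$ largest and the $M$ smallest Lyapunov exponents in $E$, integrated over $\nu$. We call $\nu$ *$M$-balanced* if, for some such block,
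$$S^-(\nu)\le0\le S^+(\nu).\tag{1}$$
The finite-time versions of these sums are
$$I_t(\nu)=\frac1{|t|}\int\log\|\wedge^M(\psi_t|E)\|\,d\nu .$$
The integrand is bounded and continuous on $\Lambda^*$, so $I_t$ is continuous on measures on $\Lambda^*$. By Kingman's theorem,
$$\lim_{L\to\infty}I_{\pm L}=\inf_{L>0}I_{\pm L}=\pm S^\pm.\tag{2}$$

Let $D(x,\delta)$ be the open disc normal to the flow at $x$, of radius $\delta|X(x)|$, with $\delta$ small. Let $N$ be a closed connected topological manifold. A set $K$ is *$\delta$-thin with section $N$* if there is a periodic sequence of regular points $x_j$, times $t_j\in(1,2)$ and sets $N_j\subset D(x_j,\delta)$ homeomorphic to $N$ such that:

- $d(\varphi_{t_j}x_j,x_{j+1})<\delta|X(x_{j+1})|$;
- the Poincaré map with flight time near $t_j$ carries $N_j$ onto $N_{j+1}$;
- $K$ is the union of the trajectories through $N_0$.

The sequence may go round $K$ several times. A *thin $M$-torus* is such a set that is homeomorphic to $\mathbb T^M$ and has section $\mathbb T^{M-1}$.

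*Generic* means belonging to a residual set of $C^1$ fields. The boundary of an open set is nowhere dense. Hence, given countably many open properties, a generic field has each property that can be obtained by arbitrarily small perturbations of it. We call this the *Baire principle*. All our properties can be expressed using countable bases for the manifold, the measures and the fields. In particular, compact invariant subsets of $U$ for nearby fields lie close to $\Lambda$, so $U$ can be replaced by a finite union of basic open sets.

We use five known results.

**T1. Closing** [12]. For generic $X$, all periodic orbits are hyperbolic, and they are dense among the regular non-wandering points. Every ergodic measure not carried by an equilibrium is a limit of measures $\mu_\gamma$.

**T2. Connecting** [13]. If distinct hyperbolic periodic orbits $\gamma,\gamma'$ lie in one transitive set, an arbitrarily small $C^1$ perturbation makes $W^u(\gamma)$ meet $W^s(\gamma')$.

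**T3. Franks' lemma** [14]. Cut a periodic orbit into arcs of duration between 1 and 2. Any $\varepsilon$-change of the maps $\psi$ along the arcs is realized by a $C^1$ perturbation of size $O(\varepsilon)$ that keeps the orbit. The perturbation is a linear field cut off in an arbitrarily narrow tube. Its size bound thus depends only on the $C^1$ norm of the field, and it is smooth when the field is. Likewise, any small change of the monodromy of a fixed orbit can be realized.

**T4. Mixing exponents** [8, Sec. 4]. Fix a dimension, a bound on linear maps and their inverses, and $\varepsilon>0$. There is $\ell$ such that any periodic sequence of such maps, of period at least $\ell$ and with no $\ell$-dominated splitting, can be $\varepsilon$-perturbed to have any Lyapunov spectrum majorized by its own. *Majorized* means that the total is the same and, for each $k$, the sum of the $k$ largest exponents is no greater.

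**T5. Rescaling** [15]. In coordinates magnified by $1/|X(x_j)|$, the Poincaré maps in the definition of thinness are defined on balls of uniform radius, and their derivatives are uniformly continuous. This remains true near equilibria, because the magnified field has size about one and the same derivative as $X$.

## III. Construction and exclusion of tori

We first produce long periodic orbits with prescribed statistics. For diffeomorphisms this argument goes back to [16].

**Lemma 1.** *Let $X$ be generic and $\nu$ a measure on $\Lambda^*$. There are periodic orbits $\gamma\subset\Lambda$ with $\gamma\to\Lambda$, $\mu_\gamma\to\nu$, and periods tending to infinity.*

*Proof.* By T1 and the ergodic decomposition, $\nu$ is approximated by sums $\sum_{i=1}^kp_i\mu_{\gamma_i}$ over distinct orbits in $\Lambda$, with $k\ge2$ and $p_i>0$. Adding orbits of small weight makes their union as dense in $\Lambda$ as we wish. Order them so that $u(\gamma_i)\ge u(\gamma_{i+1})$.

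For $i<k$, T2 connects $W^u(\gamma_i)$ to $W^s(\gamma_{i+1})$. Their dimensions add up to at least $n+1$, so the connection can be made transverse. This is an open property of the continued orbits. By the Baire principle, $X$ itself has all these transverse connections. One more use of T2 joins $\gamma_k$ to $\gamma_1$, giving a heteroclinic cycle in $U$ for a nearby field.

Choose a point $z_i$ on the connection leaving $\gamma_i$, with indices modulo $k$. By the inclination lemma, for each large $n_i$ some trajectory starts near $\varphi_1z_{i-1}$, makes $n_i$ turns near $\gamma_i$ and ends near $z_i$. The errors at its ends tend to zero as $n_i\to\infty$. We join these trajectories by small perturbations in fixed disjoint flow boxes around the arcs $\varphi_{[0,1]}z_i$.

Choose the times spent near the $\gamma_i$ asymptotically proportional to the $p_i$. The closed orbit then passes near every point of each $\gamma_i$, and its measure is close to $\sum p_i\mu_{\gamma_i}$. Make it hyperbolic by T3 and apply the Baire principle. The periods diverge because $\Lambda$ is not a single orbit. ∎

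Next we make $M$ multipliers neutral. The first step of the proof is a finite-time form of [8, Theorem 3].

**Lemma 2.** *Let $X$ be generic and $E$ a block of dimension $e\ge M$. Suppose that measures $\nu_L$ on $\Lambda^*$ satisfy $I_{\pm L}(\nu_L)\ge-o(1)$ along a sequence $L\to\infty$. Then there are fields $Y_L\to X$ with periodic orbits $\gamma_L\to\Lambda$ having at least $M$ multipliers on the unit circle. The distance between $\mu_{\gamma_L}$ and $\nu_L$ tends to zero.*

*Proof.* By Lemma 1, choose orbits $\gamma_L$ of $X$ with both convergence properties, with period $T\ge L^2$, and with $I_{\pm L}(\mu_{\gamma_L})\ge-o(1)$. We may assume that the exponents of $\gamma_L$ in $E$ have nonpositive sum. Otherwise we apply the argument to the inverse maps.

Put $k=\lfloor T/L\rfloor$. Averaging over the starting point gives $k$ consecutive segments of duration $L$ on which the values of $\log\|\wedge^M(\psi_L|E)\|$ add up to at least $-o(T)$. Cut the orbit into arcs of duration $T/\lfloor T\rfloor$. Round each segment to whole arcs and attach the remainder of the orbit to the last. This costs $O(k+L)=o(T)$. The monodromy on $E$ therefore factors as $B_k\cdots B_1$, with
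$$\sum_i\log\|\wedge^MB_i\|\ge-o(T).$$

Identify the fibres of $E$ isometrically with $\mathbb R^e$. The representation $\wedge^M$ of $GL(e)$ is polynomial and absolutely irreducible. By Burnside's theorem, the maps $\wedge^MR$ with $\|R-\mathrm{Id}\|\le\varepsilon$ span $\mathrm{End}(\wedge^M\mathbb R^e)$. Hence there is $a(\varepsilon)\in(0,1)$ such that every linear functional $\xi$ on this space satisfies $|\xi(\wedge^MR)|\ge a(\varepsilon)\|\xi\|$ for some such $R$.

The multilinear form $\mathrm{tr}\,[Q_k(\wedge^MB_k)\cdots Q_1(\wedge^MB_1)]$ equals $\prod\|\wedge^MB_i\|$ for suitable rank-one maps $Q_i$ of norm one. Replacing these one at a time, we find $R_i$ within $\varepsilon$ of the identity such that
$$|\mathrm{tr}\wedge^M(R_kB_k\cdots R_1B_1)|\ge a(\varepsilon)^k\prod_i\|\wedge^MB_i\|.$$
Let $\varepsilon\to0$ so slowly that $\log a(\varepsilon)=o(L)$, and insert the $R_i$ along the orbit. The mean $\bar\lambda_M$ of the $M$ largest exponents in $E$ is now at least $-o(1)$. The mean $\bar\lambda_e$ of all of them is at most $o(1)$. So we can choose $\theta\in[\bar\lambda_e,\bar\lambda_M]$ with $\theta\to0$.

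Consider the spectrum with $M$ entries $\theta$ and $e-M$ equal entries chosen to preserve the total. The latter are at most $\theta$. Its partial sums are linear on each side of $M$, where they equal $M\theta\le M\bar\lambda_M$. The partial sums of the present spectrum are concave, so it majorizes the new one.

For fixed $\ell$ and large $L$, our maps on $E$ have no $\ell$-dominated splitting. Otherwise, since $\gamma_L\to\Lambda$ and the perturbations tend to zero, a limit of such splittings would divide the block $E$. Thus T4 realizes the new spectrum by a perturbation of size $o(1)$. Multiplying by scalars tending to one shifts $\theta$ to zero. Leave the other blocks unchanged and apply T3. ∎

The tori are inserted by a local modification of the kind used in [7].

**Lemma 3.** *Let a periodic orbit $\gamma$ of $Y$ have at least $M$ multipliers on the unit circle, and let $N\subset\mathbb R^M$ be a closed connected smooth hypersurface. Arbitrarily near $Y$ there is a smooth field with a normally hyperbolic invariant manifold $K\cong N\times S^1$. It can be made arbitrarily thin with section $N$ and arbitrarily close to $\gamma$, with all its measures close to $\mu_\gamma$. If $N\cong\mathbb T^{M-1}$, the motion on $K$ can be made quasi-periodic.*

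*Proof.* Let $B$ be the monodromy, $Z$ its centre space and $Z'$ the hyperbolic complement. Write $B|Z$ as a sum of real companion matrices. Move the roots of each polynomial slightly to distinct roots of unity, respecting complex conjugation. By T3 we may thus assume that $B|Z$ has finite order $q$.

Approximate $\gamma$ by a smooth closed curve and $Y$ by a smooth field tangent to it, and restore the monodromy by T3. Now any smooth, $C^1$-small local change of the return map is realized by a $C^1$-small change of the field in a fixed flow box. A first such change makes the return map equal to $B$ near the origin.

Choose a nonzero point of $Z$ with least period $q$ under $B$. Take a ball $D\not\ni0$ around it with $B^jD\cap D=\emptyset$ for $0<j<q$. Since $\dim Z\ge M$, we can place a copy of $N$ in $D\cap Z$, with trivial normal bundle. Let $(y,w)$, $y\in N$, be tubular coordinates in $Z$, and let $z\in Z'$. Let $h$ be the time-$\varepsilon$ map of a smooth field supported in $D$ which near $N$ is
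$$\dot y=\omega,\qquad\dot w=-w,\qquad\dot z=0 .$$
Here $\omega=0$ in general. For a torus we take $\omega$ constant, with $\varepsilon\omega$ Diophantine.

The maps $h_\rho(v)=\rho h(v/\rho)$ are $O(\varepsilon)$-close to the identity in $C^1$, uniformly for $\rho\le1$. For small $\rho$, replace the return map near the origin by $B\circ h_\rho$. Its $q$th iterate near $\rho N$ is $B^q\circ h_\rho$. This acts on $\rho N$ as the identity or a translation, contracts $w$, and is hyperbolic in $z$.

The trajectories through $\rho N$ therefore form a normally hyperbolic copy of $N\times S^1$. Thinness and closeness follow as $\rho\to0$. Finally, a smooth suspension of a Diophantine translation is smoothly conjugate to a linear flow. ∎

We turn to the obstruction. It uses neither genericity nor attraction.

**Lemma 4.** *Let $\Lambda$ be any compact invariant set. One can assign a block $E(\nu)$ to each ergodic measure $\nu$ on $\Lambda^*$ so that the following holds. For every $L\ge1$ there is $\delta>0$ such that, if $\nu$ is carried by a $\delta$-thin set $K\subset\Lambda$ with section of dimension $M-1$, then $\dim E(\nu)\ge M$ and, on this block,*
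$$I_{\pm L}(\nu)\ge-1/L.$$

*Proof.* Let $a_t$ be $\log\|\wedge^k(\psi_t|G)\|$ or $-\log m(\psi_t|G)$, for an invariant subbundle $G$. Cut $[0,t]$ into pieces of length $L$, use subadditivity, and average over the position of the cuts. This gives
$$a_t(x)\le\frac1L\int_0^ta_L(\varphi_\tau x)\,d\tau+CL.\tag{3}$$

*Step 1: choice of the block.* Fix $\ell$ so that all the splittings $E_{\le s}\oplus E_{>s}$, $1\le s<r$, are $\ell$-dominated. Set
$$\alpha_s=\frac1\ell\int\log m(\psi_\ell|E_{>s})\,d\nu,\qquad \beta_s=\frac1\ell\int\log\|\psi_\ell|E_{\le s}\|\,d\nu .$$
Then $\alpha_s-\beta_s\ge2\eta$, where $\eta=(\log2)/(2\ell)$. Let $s$ be the first index with $\alpha_s\ge\eta$, or $s=r$ if there is none. Put $E=E(\nu)=E_s$. If $s>1$, then $\beta_{s-1}<-\eta$.

*Step 2: coordinates.* Choose $y\in N_0$ whose forward and backward time averages both converge to $\nu$. Compose the Poincaré maps in groups of $q$, where $q$ is large in terms of $L$ and the system, and relabel. In the magnified coordinates we obtain a periodic sequence of bounded sets $N_j$ and homeomorphisms $g_j:N_j\to N_{j+1}$, with flight times in $[q/2,3q]$.

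Let $A_j$ be the derivative of the composed Poincaré map along the trajectory of $y$. Projection along $X$, with rescaling, identifies $A_j$ with $\psi_t$ for the corresponding flight time. It distorts lengths by at most a factor of two, and we measure lengths through this identification. By T5, $g_j-A_j$ and $g_j^{-1}-A_j^{-1}$ are $\kappa$-Lipschitz on $N_j$ and $N_{j+1}$ respectively. Once $q$ is fixed, $\kappa$ can be made as small as we please by decreasing $\delta$.

*Step 3: the sections are graphs over $E$.* Let $w\neq0$ be the difference of two points of $N_j$. Write $w=w^-+w^0+w^+$ along $E_{<s}\oplus E\oplus E_{>s}$, and suppose that
$$|w^-+w^0|\le3|w^+|.\tag{4}$$
Put $b_j=m(A_j|E_{>s})$. For large $q$, domination gives $\|A_j|E_{\le s}\|\le b_j/4$. For small $\kappa$, the difference $\tilde w$ of the two image points then satisfies
$$|\tilde w^+|\ge\tfrac12b_j|w^+|,\qquad|\tilde w^-+\tilde w^0|\le\tfrac54b_j|w^+|.$$
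So (4) persists under iteration. By (3) with $\ell$ in place of $L$, the product of the factors $b_j/2$ grows at a rate of at least $\alpha_s-2(C\ell+\log2)/q$ per unit time. This is positive for large $q$, which contradicts the boundedness of the $N_j$.

Hence $3|w^+|\le|w^-|+|w^0|$. Reversing time and using $\beta_{s-1}<-\eta$ gives $3|w^-|\le|w^0|+|w^+|$. Each inequality is trivial if its bundle is absent. Adding them yields
$$|w|\le2|w^0|.$$
The projection $\pi_j$ onto $E$ is therefore injective on $N_j$, with 2-Lipschitz inverse. A closed $(M-1)$-manifold cannot be embedded in $\mathbb R^{M-1}$, so $e=\dim E\ge M$.

The map $h_j=\pi_{j+1}g_j\pi_j^{-1}$ differs from $A_j|E$ by a $C\kappa$-Lipschitz map. By Kirszbraun's theorem it extends to the whole fibre of $E$ with the same property.

*Step 4: an upper bound on content.* Let $\mathcal H(V)$ be the infimum of $\sum\rho_i^M$ over countable covers of $V$ by balls of radii $\rho_i$. Let $\sigma_1\ge\dots\ge\sigma_e$ be the singular values of $A_j|E$. We may assume $C\kappa\le\sigma_e$.

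Then $h_j$ maps any ball of radius $\rho$ into a box with half-sides $2\sigma_i\rho$. That box is covered by at most $2^M\sigma_1\cdots\sigma_M/\sigma_M^M$ balls of radius $2\sqrt e\,\sigma_M\rho$. Thus
$$\mathcal H(h_jV)\le(4\sqrt e)^M\,\|\wedge^M(A_j|E)\|\;\mathcal H(V).\tag{5}$$

*Step 5: a topological lower bound.* Collapsing the complement of a coordinate disc gives a map $f:N_0\to S^{M-1}\subset\mathbb R^M$ of degree one modulo two. It is not null-homotopic. By ambient smooth approximation we may take it to be Lipschitz.

Let $V$ be a ball containing $\pi_0N_0$. Let $J$ be a multiple of the period of the sequence, so that $N_J=N_0$, and put $H_J=h_{J-1}\circ\dots\circ h_0$. By Step 3, $f\circ\pi_J^{-1}$ extends to a map $\Phi_J$ from the fibre of $E$ to $\mathbb R^M$, with a Lipschitz constant $\chi$ independent of $J$.

On $\pi_0N_0$, the map $\Phi_JH_J$ is $f$ composed with a homeomorphism, so it is not null-homotopic in the sphere. Therefore $\Phi_JH_J(V)$ contains the open unit ball. Otherwise, radial projection from a missing point would extend this sphere-valued map over the contractible set $V$. The unit ball of $\mathbb R^M$ has content at least one, so
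$$\mathcal H(H_JV)\ge\chi^{-M}.$$

By (5), the sums $\sum_{j<J}\big[\log\|\wedge^M(A_j|E)\|+M\log(4\sqrt e)\big]$ are bounded below. Apply (3) to each term, divide by the total time, which is at least $Jq/2$, and let $J\to\infty$. We obtain
$$I_L(\nu)\ge-\frac{2\,[CL+M\log(4\sqrt e)]}{q}\ge-\frac1L$$
for large $q$. Steps 4 and 5 in reversed time give the same bound for $I_{-L}$. ∎

## IV. Results

**Theorem 1.** *For a generic $C^1$ vector field $X$, every attractor $\Lambda$ and every $M\ge2$, the following are equivalent.*

*(a) $c(\Lambda)\ge M$.*

*(b) For every $\delta>0$, $\Lambda$ contains a $\delta$-thin set whose section is some closed topological $(M-1)$-manifold.*

*(c) Fields arbitrarily close to $X$ have a periodic orbit in $U$ with at least $M$ multipliers on the unit circle.*

*(d) For every closed connected smooth hypersurface $N\subset\mathbb R^M$ and every $\delta>0$, $\Lambda$ contains a normally hyperbolic invariant $C^1$ manifold $K\cong N\times S^1$ of saddle type, which is $\delta$-thin with section $N$ and $\delta$-dense in $\Lambda$.*

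*In particular, $\Lambda$ contains arbitrarily thin $M$-tori if and only if $M\le c(\Lambda)$, and in that case unstable $M$-tori are dense in $\Lambda$.*

*Proof.* We first show that each of (a) and (b) gives the hypothesis of Lemma 2.

Assume (a), and let $\gamma,\gamma'$ attain $c(\Lambda)$. List exponents in decreasing order. Those in positions $u(\gamma')+1,\dots,u(\gamma)$ belong to one block. They are positive for $\gamma$ and negative for $\gamma'$. So their integrated mean vanishes for some convex combination $\nu$ of $\mu_\gamma$ and $\mu_{\gamma'}$. There are at least $M$ of them, so $\nu$ satisfies (1). By (2) we can take $\nu_L=\nu$.

Assume (b). Lemma 4 gives measures $\nu_L$ with $I_{\pm L}(\nu_L)\ge-1/L$, and one block occurs for infinitely many integers $L$.

In either case Lemma 2 gives (c). Lemma 3 then gives the manifolds of (d) in $U$, for fields arbitrarily near $X$. Normally hyperbolic manifolds persist in the $C^1$ topology [17], and so do their transverse sections. The strict inequalities defining thinness persist too, as does the property of meeting finitely many given open sets. By the Baire principle, $X$ has such manifolds in $U$, hence in $\Lambda$.

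Clearly (d) implies (b). To show that (c) implies (a), pass to a sequence of fields whose orbits have exactly $i$ multipliers outside the unit circle and $k\ge M$ on it. By T3 these orbits can be made hyperbolic with $u=i$, or with $u=i+k$. By the Baire principle, both values occur in $\Lambda$.

For $i<j<i+k$, the neutral orbits have no dominated splitting of index $j$, since their $j$th and $(j+1)$th exponents agree. For fixed $\ell$, the failure of $\ell$-domination on an orbit is an open condition, so it survives making the orbit hyperbolic. Thus, for every $\ell$, $\Lambda$ contains an orbit with no $\ell$-dominated splitting of index $j$. Hence $c(\Lambda)\ge k$. This implication also holds for $M=1$.

It remains to check that $K$ is a saddle. By (a), $\Lambda$ contains an unstable manifold of dimension greater than $M$, so $K\ne\Lambda$. A transitive set cannot properly contain an attracting or a repelling set. ∎

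Hyperchaos is therefore not sufficient. The suspension of a product of $k$ solenoids is a structurally stable attractor with $k$ positive exponents, and it has $c=0$.

On the other hand, if $c\ge3$ then unstable 3-tori are dense, and so are the products of a circle with a surface of any given genus. These manifolds persist under perturbation, so no finite list of shapes describes the robust invariant manifolds of such an attractor. The Newhouse–Ruelle–Takens theorem [18], invoked in [1], is not contradicted. It concerns the fragility of the quasi-periodic motion on a torus, and allows the torus itself to survive.

Without thinness, $c$ still determines the largest number of frequencies to within one.

**Corollary.** *Let $X$ be generic and $c=c(\Lambda)$. No field sufficiently near $X$ has a $C^2$-embedded torus in $U$ of dimension greater than $c+1$ on which the flow is linear. If $c\ge2$, fields arbitrarily near $X$ have smooth quasi-periodic $c$-tori in $U$.*

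*Proof.* On a linear torus of dimension $k+1$, an arbitrarily small perturbation makes the frequency vector rational and nonzero. The resulting closed orbits have $k$ multipliers equal to one. If this happens arbitrarily near $X$, the implication (c)⇒(a) gives $k\le c$. The second claim follows from (a)⇒(c) and Lemma 3. ∎

### A. Statistics carried by the tori

Dense tori need not reproduce a given set of time averages. The next theorem says when they can.

**Theorem 2.** *Let $X$ be generic, $\Lambda$ an attractor and $\mu$ a measure on $\Lambda^*$.*

*(i) $\mu$ is a limit of ergodic measures on $\delta_k$-thin $M$-tori in $\Lambda$, with $\delta_k\to0$, if and only if it is $M$-balanced. The tori can then be chosen normally hyperbolic and converging to $\Lambda$, with all their measures converging to $\mu$.*

*(ii) $\mu$ is a limit of finite convex combinations of ergodic measures on $\delta_k$-thin $M$-tori in $\Lambda$, with $\delta_k\to0$, if and only if it is a finite convex combination of $M$-balanced measures.*

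*The "only if" statements hold for every $C^1$ field and every compact invariant set.*

*Proof.* If $\mu$ is balanced, (2) allows us to apply Lemma 2 with $\nu_L=\mu$, and then Lemma 3. For a normally hyperbolic manifold, having all its measures in a given open set is an open property, because limits of invariant measures are invariant. The Baire principle gives sufficiency in (i), and hence in (ii).

For necessity in (ii), group the terms of the $k$th combination by their block $E(\nu)$, and write it as $\sum_Ep_{E,k}\,\nu_{E,k}$. Pass to a subsequence along which $p_{E,k}\to p_E$ and, when $p_E>0$, $\nu_{E,k}\to\mu_E$. Then $\mu=\sum p_E\mu_E$, so these $\mu_E$ give no mass to equilibria.

Fix $L$. Since $I_{\pm L}$ is affine, Lemma 4 gives $\dim E\ge M$ and $I_{\pm L}(\nu_{E,k})\ge-1/L$ for large $k$. By continuity the same holds for $\mu_E$. Letting $L\to\infty$ in (2) shows that $\mu_E$ is balanced. In (i) we may pass to a subsequence with a single block. ∎

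For the system of [1], the reported nontrivial exponents are $0.4195$, $0.2430$, $0.0145$ and $-13.0405$. Suppose that they belong to an ergodic physical measure, and that the strongly contracting direction is dominated. We have not verified these assumptions. Under them, every block of dimension at least two has only positive exponents, so (1) fails. No positive weighting of ever thinner tori can then converge to the physical measure.

### B. The smallest state space

**Theorem 3.** *If an attractor of a generic field contains arbitrarily thin $M$-tori, then $n\ge M+3$, and some periodic orbit in it has at least $M+1$ unstable multipliers. Conversely, for each $M\ge2$ there is a nonempty $C^1$-open set of fields on an $(M+3)$-manifold having an attractor with $c=M$, near which volumes contract exponentially. For $M=2$ the state space can be $\mathbb R^5$.*

*Proof.* A transitive attractor contains no periodic sink or source. So $1\le u\le n-2$ on all its periodic orbits, and Theorem 1 gives the first claim.

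The example is a dissipative version of Shub's construction [19]. A related modification is suggested in [8]. Let $P$ be a diffeomorphism of the plane, isotopic to the identity, with a mixing Plykin attractor [20] in a trapping region $Q$. The contraction along stable leaves is a free parameter of that construction, and we choose it so that $P$ contracts area on $Q$. Passing to an iterate, we take fixed points $b_0,\dots,b_{M+1}$ in the attractor.

Let $A\in SL(M,\mathbb Z)$ be hyperbolic. Choose a smooth family of diffeomorphisms $f_b$ of $\mathbb T^M$, equal to $A$ unless $b$ is near one of $b_1,\dots,b_{M+1}$. At these points let $f_b$ fix the origin, with the following derivatives:

- at $b_j$, for $1\le j<M$, a hyperbolic matrix of positive determinant whose $j$th and $(j+1)$th eigenvalues, in decreasing modulus, form a non-real pair with a modulus shared by no other eigenvalue;
- at $b_M$ and $b_{M+1}$, the matrices $\frac12\mathrm{Id}$ and $2\,\mathrm{Id}$.

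For large $k$, the map $F(b,y)=(P^kb,f_b(y))$ contracts volume on $Q\times\mathbb T^M$. The fibres over the Plykin attractor form a normally hyperbolic lamination, which is plaque expansive because the base is expansive.

Let $G$ be $C^1$-close to $F$. By [17, Sec. 7], the fibres continue to a continuous family of $C^1$ tori $T_b$, with $G(T_b)=T_{P^kb}$. By shadowing in the base, their union is the maximal invariant set $\Lambda_G$ in $Q\times\mathbb T^M$.

The restriction $G|T_{b_0}$ is Anosov and conjugate to $A$. It has a fixed point $p$ whose invariant manifolds are dense in $T_{b_0}$. Hence $W^s(p)$ is a dense union of strong stable leaves in $W^s(T_{b_0})$. Likewise $W^u(p)$ is dense in $W^u(T_{b_0})$, which is dense in $\Lambda_G$.

Any open set meeting $\Lambda_G$ meets some $T_b$ with $b$ homoclinic to $b_0$. There $W^u(T_{b_0})\subset\Lambda_G$ is transverse to the strong stable leaves of $W^s(T_{b_0})$. So the open set contains a disc in $\Lambda_G$ that crosses $W^s(p)$ transversally. By the inclination lemma, its iterates accumulate on all of $W^u(p)$. Thus $\Lambda_G$ is transitive.

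The chosen fixed points over $b_M$ and $b_{M+1}$ have $u=1$ and $u=M+1$. The non-real pairs persist and exclude domination of indices $2,\dots,M$. So the suspension of $F$, and every nearby flow, has an attractor with $c=M$.

Since $F$ is isotopic to $\mathrm{Id}\times A$, the suspension lives on $\mathbb R^2\times\Sigma$, where $\Sigma$ is the mapping torus of $A$. For $M=2$, $\Sigma$ is a closed orientable 3-manifold, so it embeds in $\mathbb R^5$ [21]. Its normal bundle is an oriented plane bundle with zero Euler class, hence trivial. Thus $\mathbb R^2\times\Sigma$ is diffeomorphic to an open subset of $\mathbb R^5$. ∎

For $M=2$, this proves a form of the dimension count in [1] without assuming any bifurcation mechanism. The three unstable directions in that count are required of a periodic orbit.

## V. Conclusion

For transitive attractors of $C^1$-generic flows, the integer $c$ decides the existence of thin tori. They are dense in every dimension from 2 to $c$, and sufficiently thin ones are absent in every higher dimension. The generic picture proposed in [1] therefore holds for thin 2-tori exactly when $c\ge2$. When $c\ge3$, infinitely many further shapes of robust invariant manifold appear. Condition (1) decides which statistics thin tori can carry, and so constrains any expansion over them with positive weights.

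The existence statements rely on $C^1$ perturbation lemmas. They do not settle the question in smoother topologies or for a prescribed polynomial system, although the obstruction in Lemma 4 applies to both. We have not derived explicit weights for a torus expansion. Theorem 2 shows that for an unbalanced ergodic measure, any convergent expansion over tori with positive weights must use tori that do not become thin.

## References

1. J. P. Parker and T. M. Schneider, "Invariant tori in dissipative hyperchaos," Chaos **32**, 113102 (2022); arXiv:2207.05163.
2. J. P. Parker, O. Ashtari and T. M. Schneider, "Predicting chaotic statistics with unstable invariant tori," Chaos **33**, 083111 (2023).
3. J.-L. Figueras, J. Gimeno and J. P. Parker, arXiv:2607.03498.
4. J. C. Tatjer, Ergodic Theory Dynam. Systems **21**, 249 (2001).
5. S. V. Gonchenko, L. P. Shilnikov and D. V. Turaev, Nonlinearity **21**, 923 (2008).
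6. S. Tomizawa, "Infinitely many attracting periodic circles in higher dimensions," arXiv:2604.09441.
7. C. Bonatti and L. J. Díaz, Publ. Math. IHÉS **96**, 171 (2002).
8. J. Bochi and C. Bonatti, "Perturbation of the Lyapunov spectra of periodic orbits," Proc. London Math. Soc. **105**, 1 (2012); arXiv:1004.5029.
9. R. A. Smith, Proc. Roy. Soc. Edinburgh A **104**, 235 (1986); M. Y. Li and J. S. Muldowney, J. Dynam. Differential Equations **7**, 457 (1995). See also M. Anikushin, arXiv:2611.10918.
10. A. Douady and J. Oesterlé, C. R. Acad. Sci. Paris **290**, 1135 (1980).
11. C. Bonatti, L. J. Díaz and M. Viana, *Dynamics Beyond Uniform Hyperbolicity* (Springer, 2005), Appendix B.
12. C. Pugh, Amer. J. Math. **89**, 1010 (1967); R. Mañé, Ann. of Math. **116**, 503 (1982); L. Wen, J. Differential Equations **129**, 334 (1996).
13. S. Hayashi, Ann. of Math. **145**, 81 (1997); L. Wen and Z. Xia, Trans. Amer. Math. Soc. **352**, 5213 (2000).
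14. C. Bonatti, N. Gourmelon and T. Vivier, Ergodic Theory Dynam. Systems **26**, 1307 (2006), Appendix.
15. S. Gan and D. Yang, Ann. Sci. Éc. Norm. Supér. **51**, 39 (2018); X. Wen and L. Wen, arXiv:1706.09702, Proposition 3.1. The rescaling is due to S. Liao.
16. F. Abdenur, C. Bonatti, S. Crovisier, L. J. Díaz and L. Wen, Ergodic Theory Dynam. Systems **27**, 1 (2007); F. Abdenur, C. Bonatti and S. Crovisier, Israel J. Math. **183**, 1 (2011).
17. M. W. Hirsch, C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. **583** (Springer, 1977).
18. S. Newhouse, D. Ruelle and F. Takens, Comm. Math. Phys. **64**, 35 (1978).
19. M. Shub, in Lecture Notes in Math. **206** (Springer, 1971), p. 39.
20. R. V. Plykin, Math. USSR-Sb. **23**, 233 (1974).
21. M. W. Hirsch, Ann. of Math. **74**, 494 (1961).
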